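\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\gal}{\mathfrak g}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Gt}{\widetilde{\Gamma}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ord}{\operatorname{ord}}

\title{The sharp period-index bound in WC-groups over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clark showed that a torsor of odd period $n$ under a principally polarized abelian variety of
dimension $g$ over a $p$-adic field has index dividing $g!\,n^g$, and conjectured the optimal
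bound $n^g$. We prove the bound $n^g$, with no hypothesis on polarizations or on the parity of
$n$, when $n$ is prime to $p$, when the abelian variety is tamely ramified, and when $p$ is odd
and the reduction is potentially ordinary. In particular it holds for all torsors once $p>2g+1$.
We also show, for every type of reduction, that the multiplicity of the special fiber of a
regular model divides $n^g$. This is deduced from the Euler characteristic of a generalized
Kummer variety.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $V$ be a torsor under an abelian variety $A$ of dimension $g\geq 1$ over a field $k$. Its
\textbf{period} $n$ is the order of its class in $H^1(k,A)$, and its \textbf{index} $i(V)$ is the
least positive degree of a zero-cycle on $V$. One always has $n\mid i(V)\mid n^{2g}$. When $k$ is
a finite extension of $\Q_p$ much more is true, and the following results are our starting point.

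\medskip\noindent
([Lichtenbaum]) If $g=1$, then $i(V)=n$.

\medskip\noindent
([Lang-Tate]) If $A$ has good reduction and $p\nmid n$, then $i(V)=n$.

\medskip\noindent
([Gerritzen]) If $A$ has split toric reduction, then $i(V)\mid n^g$. For all $p$ and $g$ there are
examples of this kind with $n=p$ and $i(V)=p^g$ [Clark II, \S 3.2].

\medskip\noindent
([Clark II, Theorem 2 and its proof]) If $A$ is principally polarized, and either $n$ is odd or
$A[n]$ is a sum of two isotropic Galois submodules, then $V$ carries an effective zero-cycle of
degree $g!\,n^g$. In [Clark IV] the hypothesis on $n$ is removed at the price of a larger
constant depending on $g$.

\medskip\noindent
In the final section of [Clark II] it is conjectured that no constant is needed, i.e., that
$i(V)\mid n^g$. The difficulty lies in the primes which are small compared to $g$. At those primes
one can afford neither to intersect $g$ divisors nor to extend the ground field until the
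reduction becomes split semistable. Our aim is to obtain the exact bound at these primes as well.

Let $w=w(A)$ be the order of the image of the wild inertia group in $\Aut(T_\ell A)$, where
$\ell\neq p$. This power of $p$ does not depend on $\ell$. It equals $1$ if and only if $A$ becomes
semistable over a tamely ramified extension, and then we call $A$ \textbf{tamely ramified}. We
call $A$ \textbf{potentially ordinary} if, over a field of semistable reduction, the abelian part
of the special fiber is ordinary (possibly zero).

\begin{thm}\label{main}
Let $A$ be an abelian variety of dimension $g$ over a $p$-adic field $k$, and let $V$ be an
$A$-torsor of period $n$. Then
\[ i(V)\mid n^g \]
under any one of the following hypotheses:\\
a) $n$ is prime to $p$;\\
b) $A$ is tamely ramified;\\
c) $p$ is odd and $A$ is potentially ordinary.\\
With no hypothesis at all, $i(V)\mid w\,n^g$.
\end{thm}

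\begin{cor}\label{largep}
Every torsor under $A$ satisfies $i(V)\mid n^g$ if $p>2g+1$, and also if $A$ is principally
polarized and $p>g$.
\end{cor}

\noindent
Remark: 1) The split toric examples above satisfy b), and c) when $p$ is odd, so the bound is
sharp.

2) Theorem \ref{main} settles the $\ell$-primary part of the conjecture for every prime
$\ell\neq p$ and every abelian variety. It does not settle the whole conjecture. What is left is
the $p$-primary part for wildly ramified $A$, when $p=2$ or $A$ is not potentially ordinary.

\medskip\noindent
The index of a torsor need not a priori be the degree of a point. In the semistable case we
can bound the degree of an actual splitting field.

\begin{thm}\label{semistable}
In the setting of Theorem \ref{main}, suppose that $A$ has semistable reduction which is not
purely toric. Then $V$ has a point over an extension of degree at most $n^g$.
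\end{thm}

\noindent
The geometric input, which takes the place of the theta divisor, is the following theorem. It is
valid for every type of reduction, wild or not.

\begin{thm}\label{mult}
Let $R$ be a discrete valuation ring whose fraction field $K$ has characteristic zero, and let $V$
be a torsor of period $n$ under an abelian variety of dimension $g$ over $K$. Let $\mathcal V$ be a
proper flat $R$-scheme with generic fiber $V$. If the special fiber of $\mathcal V$ equals $mD$ for
an effective Cartier divisor $D$, then $m\mid n^g$.
\end{thm}

\begin{cor}\label{strict}
Suppose moreover that $R$ is henselian with algebraically closed residue field. If $V$ has a
regular proper model, then $i(V)\mid n^g$. In particular $i(V)\mid n^2$ for every torsor under an
abelian surface over $K$.
\end{cor}

\noindent
Remark: These fields have trivial Brauer group, so [Clark II, Theorem 3] gives the bound
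$g!\,n^g$ when $A$ has a principal polarization coming from a rational line bundle. By
[Clark II, Theorem 1], the bound of Corollary \ref{strict} for surfaces cannot be lowered.

\medskip\noindent
Section 2 contains preliminaries. In Section 3 we prove Theorem \ref{mult}, Corollary \ref{strict}
and Theorem \ref{semistable}. Section 4 treats the main obstacle to extending Gerritzen's argument
to nonsplit tori: after the lattice part of a torsor has been split, a torsor under the torus
remains. We show that in the presence of a ``translation'' this torsor can be made trivial at no
extra cost. Theorem \ref{main} is proved at the prime $p$ in Section 5 and at the other primes in
Section 6. Section 7 describes what remains open.

\medskip\noindent
Notation and conventions: Except in Sections 3.1 and 3.2, $k$ is a finite extension of $\Q_p$, and
$L$ denotes a finite extension of $k$ inside a fixed algebraic closure $\kbar$. We write $\gal_L$ for
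its absolute Galois group. The letter $\ell$ denotes a prime, which may equal $p$. The character
group of a torus $T$ is $X^*(T)$. We use the local duality theorems of Tate for finite modules,
tori and abelian varieties [Milne, I.2.3, I.2.4, I.3.4]. In particular $H^1(L,T)$ is dual to
$H^1(L,X^*(T))$ and $H^1(L,A)$ is dual to $A^\vee(L)$, and restriction is adjoint to corestriction.

\section{Preliminaries on torsors}

\subsection{Reduction to prime period}
The period and the index have the same prime divisors, the index is the product of the indices
of the primary components, and an extension of degree prime to the period does not change the
index [Clark II, Prop.~9]. Thus a torsor of $\ell$-power period has index dividing $\ell^r$ if and
only if it has a splitting field $L$ with $\ord_\ell[L:k]\leq r$.

\begin{lemma}\label{prime}
Suppose that for every $L$, every class in $H^1(L,A)[\ell]$ has index dividing $\ell^g$. Then for
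every $L$, every class in $H^1(L,A)[\ell^r]$ has index dividing $\ell^{rg}$.
\end{lemma}

\begin{proof}
If $\ell^rV=0$, split $\ell^{r-1}V$ by an extension whose degree has $\ell$-adic valuation at most
$g$. Over this extension $V$ is killed by $\ell^{r-1}$, and we conclude by induction.
\end{proof}

Let $Y$ be a torsor killed by $n$ under a semiabelian variety $G$. By the Kummer sequence,
$Y(\kbar)$ contains a Galois-stable coset $Z$ of $G[n]$. We always suppose one chosen. If $n=\ell$
we put
\[ W(Y)=Z+G[\ell^\infty]\subset Y(\kbar). \]
The group $\gal_k$ acts on $W(Y)$ by affine transformations. After an extension of degree prime to
$\ell$, it acts on $Z$ through an $\ell$-group, and hence on $W(Y)$ through a pro-$\ell$ group. We
then say that \textbf{the action is pro-$\ell$}. In bounding the index we may always assume this.

\subsection{Sums of conjugate points}

\begin{lemma}\label{sum}
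Let $0\to F\to M\to Q\to 0$ be an exact sequence of $\gal_k$-modules, with coboundary
$\partial:H^0(k,Q)\to H^1(k,F)$. Let $P$ be an $M$-torsor with compatible Galois action, and let
$z\in P$ satisfy $n(\gamma z-z)=0$ for all $\gamma\in\gal_k$. Let $L/k$ have degree $N$ divisible by
$n$, let $y\in P/F$ be fixed by $\gal_L$, and let $\tau(y)\in H^1(L,F)$ be the class of the fiber of
$P$ over $y$. Let $y_1,\ldots,y_N$ be the conjugates of $y$, indexed by $\gal_k/\gal_L$. Then
$s(y)=\sum_i(y_i-z)\in Q$ is invariant, and
\[ \Cor\tau(y)=\partial s(y). \]
\end{lemma}

\begin{proof}
Lift $y_i$ to $\tilde y_i\in P$ and put $\tilde s=\sum_i(\tilde y_i-z)\in M$. As $N(\gamma z-z)=0$,
\[ \gamma\tilde s-\tilde s=\sum_i(\gamma\tilde y_i-\tilde y_{\gamma(i)}). \]
The right side lies in $F$, and it is the usual cocycle for the corestriction of $\tau(y)$.
\end{proof}

\begin{lemma}\label{torus}
Let $T/k$ be a torus. If $\gal_L$ and $\gal_k$ have the same image in $\Aut X^*(T)$, then
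$\Cor:H^1(L,T)\to H^1(k,T)$ is injective.
\end{lemma}

\begin{proof}
The dual map is $\Res:H^1(k,X^*(T))\to H^1(L,X^*(T))$. By inflation, both groups are $H^1$ of the
common image with coefficients in $X^*(T)$.
\end{proof}

\subsection{Travaux de Raynaud}
By [Raynaud, \S 4.2], every abelian variety $A/k$ has a uniformization. This consists of an
extension of $k$-groups
\[ 0\to T\to G\to B\to 0, \]
where $T$ is a torus of dimension $t$ and $B$ is an abelian variety of dimension $a=g-t$ with
potentially good reduction, together with an exact sequence of Galois modules
\[ 0\to\Lambda\to G(\kbar)\to A(\kbar)\to 0, \qquad \Lambda\cong\Z^t. \]
In particular $A[n]/G[n]\cong\Lambda/n\Lambda$. A polarization identifies $\Lambda\otimes\Q$ with
$X^*(T)\otimes\Q$, so the image $\Gamma$ of $\gal_k$ in $\GL(\Lambda)$ is the Galois group of the
splitting field of $T$. The variety $A$ is semistable if and only if $T$ is unramified and $B$ has
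good reduction. In that case $G$ extends over $\OO_k$ to an extension of an abelian scheme by a
torus.

Let $V$ be an $A$-torsor killed by $n$, with chosen coset $Z$. The Galois set $Z_\Lambda=Z/G[n]$
has $n^t$ elements. If one of them is fixed by $\gal_L$, its preimage in $Z$ is a $G[n]$-torsor
over $L$. It induces a $G$-torsor $Y$ over $L$, killed by $n$, which we call a \textbf{fiber} of
$V$. The class of $Y$ maps to that of $V_L$, so every field which splits $Y$ splits $V$. Put
$Y_B=Y/T$. By Hilbert 90, a field which splits both the torus $T$ and the $B$-torsor $Y_B$ splits $Y$.

Suppose $n=\ell$. We write $W=W(V)$ and $W_\Lambda=W/G[\ell^\infty]$; the latter is a torsor under
$\Lambda\otimes\Q_\ell/\Z_\ell$. Let $\Gt$ be the image of $\gal_k$ in its affine group. The kernel of
$\Gt\to\Gamma$ consists of translations by $\ell$-torsion elements, so $\Gt$ is finite. The field
cut out by $\Gt$ splits $T$, and $V$ has a fiber $Y$ over it. Therefore
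\begin{equation}\label{crude}
i(V)\ \mid\ \#\Gt\cdot i(Y_B).
\end{equation}

\subsection{Orders of affine transformations}
Let $\mu(m)$ be the least power of $\ell$ which is strictly greater than $m$.

\begin{lemma}\label{order}
Let $M$ be a free $\Z_\ell$-module of finite rank. Let $h$ be an affine transformation of a torsor
under $M\otimes\Q_\ell/\Z_\ell$ which preserves a coset of the $\ell$-torsion subgroup. Suppose that
its linear part $h_0$ has finite $\ell$-power order, and has minimal polynomial of degree at most
$m$. Then the order of $h$ divides $\mu(m)$.
\end{lemma}

\begin{proof}
Put $N=\mu(m)$. The cyclotomic polynomials of $\ell$-power level are irreducible over $\Q_\ell$. So if
$h_0$ has order $\ell^s>1$, then $\ell^{s-1}\leq m$, and $h_0^N=1$. Let $z$ lie in the given coset and
put $v=hz-z$, so that $\ell v=0$. Then $h^N$ is the translation by
\[ (1+h_0+\cdots+h_0^{N-1})v=(h_0-1)^{N-1}v. \]
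This vanishes, since $N-1\geq m$ and the minimal polynomial of $h_0$ is a power of $x-1$ modulo
$\ell$.
\end{proof}

\section{Multiple fibers and generalized Kummer varieties}

The principle that the multiplicity of a fiber divides Euler characteristics on the generic fiber
is the one used by Esnault, Levine and Wittenberg [ELW]. It says nothing when applied to $\OO_V$,
whose Euler characteristic is zero. We apply it instead to a twisted and unresolved form of
the generalized Kummer variety, introduced for abelian surfaces in [Beauville].

\subsection{The proof of Theorem \ref{mult}}
Any proper flat model of $V$ is dominated by a blow-up of a projective model with center in the
special fiber [Raynaud-Gruson, I.5.7.12]. Pulling back $D$, we may assume that $\mathcal V$ is
projective. Let $\pi$ be a uniformizer of $R$.

\medskip\noindent
Step 1: Choose a Galois-stable coset $Z$ of $A[n]$ in $V(\overline K)$ and a point $z\in Z$. The morphism
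$V^n\to A$ given by $(x_1,\ldots,x_n)\mapsto\sum(x_i-z)$ does not depend on $z$, so it is defined over
$K$. Let $P$ be its fiber over $0$. The symmetric group $S_n$ acts on $P$, and we put $X=P/S_n$. We
claim that
\begin{equation}\label{chi}
\chi(X,\OO_X)=n^{g-1}.
\end{equation}
Over $\overline K$, the fixed point $(z,\ldots,z)$ identifies $P$ equivariantly with the kernel of
the sum map $A^n\to A$. Hence $H^*(P,\OO_P)$ is the exterior algebra on $g$ copies of the standard
$(n-1)$-dimensional representation $U$ of $S_n$. In characteristic zero
$H^*(X,\OO_X)=H^*(P,\OO_P)^{S_n}$, so
\[ \chi(X,\OO_X)=\frac1{n!}\sum_{\sigma\in S_n}\det(1-\sigma\mid U)^g. \]
The determinant is $n$ for each of the $(n-1)!$ cycles of length $n$. It is zero for every other
permutation, because these have a nonzero fixed vector in $U$. This proves (\ref{chi}).

\medskip\noindent
Step 2: Let $\mathcal P$ be the schematic closure of $P$ in $\mathcal V^n$, and let
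$\mathcal X=\mathcal P/S_n$. This is a flat projective $R$-scheme with generic fiber $X$. Every finite
subset of $\mathcal V$ lies in an affine open set $\mathcal U$ on which $D$ has an equation $f$. So the
open sets $(\mathcal U^n\cap\mathcal P)/S_n$ cover $\mathcal X$. On such a set we have the function
$f(x_1)\cdots f(x_n)$, which changes by a unit when $f$ does. Since $f^m=u\pi$ with $u$ a unit,
\[ \bigl(f(x_1)\cdots f(x_n)\bigr)^m=u(x_1)\cdots u(x_n)\,\pi^n. \]
These functions therefore define an effective Cartier divisor $E$ on $\mathcal X$ with
$mE=\operatorname{div}(\pi^n)$.

\medskip\noindent
Step 3: We compute Euler characteristics of torsion sheaves using lengths over $R$. The function
$j\mapsto\chi(\OO_E(-jE))$ is a polynomial, by Snapper's theorem. It is periodic, because $\OO(mE)$ is
trivial. Hence it is constant. The sheaf $\OO_{\mathcal X}/\pi^n=\OO_{mE}$ has one filtration with
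quotients $\OO_E(-jE)$ for $0\leq j<m$, and another with $n$ quotients isomorphic to
$\OO_{\mathcal X}/\pi$. By flatness and (\ref{chi}),
\[ m\,\chi(\OO_E)=n\,\chi(\OO_{\mathcal X}/\pi)=n\,\chi(X,\OO_X)=n^g. \]
Thus $m\mid n^g$. \qed

\subsection{The proof of Corollary \ref{strict}}
For a regular proper model over such a ring $R$, the index $i(V)$ is the greatest common divisor of
the multiplicities of the components of the special fiber [GLL, Theorem 8.2]. So the special
fiber is $i(V)D$ for an effective divisor $D$, which is Cartier by regularity. Theorem \ref{mult}
applies. If $g=2$, a projective model of $V$ is an excellent scheme of dimension three. By
[Cossart-Piltant, Theorem 1.1] it has a proper resolution which is an isomorphism over the regular
locus, hence over $V$. \qed

\subsection{The proof of Theorem \ref{semistable}}
We return to a $p$-adic field $k$. The use of the models of [LLR] together with Lang's theorem in
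the next proof follows [Clark IV, \S 3] and [GLL, Prop.~8.10].

\begin{prop}\label{good}
Let $B/k$ be an abelian variety of dimension $a$ with good reduction. Every $B$-torsor killed by $n$
has a point over a totally ramified extension of degree dividing $n^a$.
\end{prop}

\begin{proof}
By [LLR, Prop.~8.1] the torsor has a regular proper model with special fiber $mD$, where $D$ is a
torsor under an abelian variety over the residue field. Theorem \ref{mult} gives $m\mid n^a$. By
Lang's theorem $D$ has a rational point. Complete a local equation $f$ of $D$ to a regular system of
parameters $f,x_1,\ldots,x_a$ at this point. Since $\OO_k$ is henselian, the equations
$x_1=\cdots=x_a=0$ define there a discrete valuation ring finite over $\OO_k$. It has ramification
index $m$ and trivial residue extension.
\end{proof}

Now let $A$ be semistable with $a\geq1$. As $\#Z_\Lambda=n^t$, the torsor $V$ has a fiber $Y$ over
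a field $L$ of degree at most $n^t$. By Proposition \ref{good}, $Y_B$ has a point $y$ over a totally
ramified extension $L'/L$. Enlarging $L'$, we may assume that its degree is exactly $n^a$, and so
divisible by $n$. Let $\tau(y)\in H^1(L',T)$ be the class of the fiber of $Y$ over $y$.

By Lemma \ref{sum}, $\Cor\tau(y)$ lies in the image of $\partial:B(L)\to H^1(L,T)$. This map is
zero. Indeed $G$ extends over $\OO_L$ to an extension of an abelian scheme by a torus, and a
torsor under a torus over $\OO_L$ is trivial by Lang's theorem and Hensel's lemma. Since $T$ is
unramified and $L'/L$ is totally ramified, Lemma \ref{torus} gives $\tau(y)=0$. So $L'$ splits $Y$,
hence $V$, and $[L':k]\leq n^{t+a}$. \qed

\section{Translations}

In this section we assume that either $a=0$, or $\ell=p$ and $A$ is potentially ordinary. In the first
case put $C=T[\ell^\infty]$. In the second, let $C$ be the torsion subgroup of the formal group of $A$
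over a field of semistable reduction. Equivalently, $C$ is the preimage in $G[p^\infty]$ of the kernel
of reduction on $B[p^\infty]$. The definitions agree when both apply. In either case $C$ is a
divisible Galois submodule of $A[\ell^\infty]$ of corank $g$. Put
\[ Q=A[\ell^\infty]/C,\qquad C^*=\operatorname{Hom}(C,\mu_{\ell^\infty}). \]
The following is a form of a standard fact about ordinary reduction; compare
[Coates-Greenberg, \S 4].

\begin{lemma}\label{dies}
If $\tau\in H^1(L,C)$ is orthogonal to the torsion subgroup of $H^1(L,C^*)$, then its image in
$H^1(L,A)$ is zero.
\end{lemma}

\begin{proof}
The Tate pairing of this image with $x\in A^\vee(L)$ is the pairing of $\tau$ with the image of $x$ under
\[ A^\vee(L)\to H^1(L,T_\ell A^\vee)\to H^1(L,C^*). \]
It is enough to show that this composite has torsion image. If $\ell\neq p$ this holds because
$A^\vee(L)$ has a pro-$p$ subgroup of finite index.

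Let $\ell=p$. By restriction and corestriction we may assume that $A$ is semistable over $L$. The
formal groups of $A$ and $A^\vee$ are then of multiplicative type. So inertia acts trivially on $C^*$,
and by the cyclotomic character on the Tate module of the formal group of $A^\vee$. This Tate module
therefore maps to zero in $C^*$. The points of the formal group have finite index in $A^\vee(L)$, and
their Kummer classes come from this Tate module.
\end{proof}

\begin{prop}\label{translation}
Let $V$ be killed by $\ell$, and suppose that the action is pro-$\ell$. If some element of $\gal_k$ acts
trivially on $Q$ and $C^*$ but nontrivially on $W/C$, then $i(V)\mid\ell^g$.
\end{prop}

\begin{proof}
Let $\mathfrak n\subset\gal_k$ be the kernel of the action on $Q$ and $C^*$. It acts on $W/C$ by
translations, and the translation vectors form a nonzero Galois-stable subgroup of $Q[\ell]$. As the
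action is pro-$\ell$, this subgroup contains an invariant vector $u\neq0$. Let $\nu\in\mathfrak n$
translate by $u$. Fix $z\in Z$ and consider
\[ Z'=\Bigl\{y\in W/C\ :\ \sum_{j=0}^{\ell-1}(y+ju-z)=0\Bigr\}. \]
This set does not depend on $z$, so it is Galois-stable. Since $Q$ is divisible of corank $g$, it
has $\ell^g$ elements. (For odd $\ell$ it is the image of $Z$. For $\ell=2$ it is a different coset.)

Choose $y\in Z'$ and let $L$ be its field of definition, so that $[L:k]$ divides $\ell^g$. Let
$L_0\subset L$ be the field of definition of the set $y+\langle u\rangle$. Then $[L:L_0]=\ell$, the
conjugates of $y$ over $L_0$ are the points $y+ju$, and $\gal_{L_0}$ is generated by $\gal_L$ and
$\nu$. Let $\tau\in H^1(L,C)$ be the class of the fiber of $W$ over $y$; it maps to the class of $V_L$.
By Lemma \ref{sum} and the definition of $Z'$, the corestriction of $\tau$ to $L_0$ is zero.

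The torsion subgroup of $H^1(L,C^*)$ is the image of $H^0(L,C^*\otimes\Q_\ell/\Z_\ell)$. Since $\nu$ acts
trivially on $C^*$, this last group equals $H^0(L_0,C^*\otimes\Q_\ell/\Z_\ell)$. So every torsion class
is a restriction from $L_0$, and is therefore orthogonal to $\tau$. By Lemma \ref{dies}, $L$ splits $V$.
\end{proof}

\noindent
Remark: If $a=0$, then $Q=\Lambda\otimes\Q_\ell/\Z_\ell$ and $C^*=X^*(T)\otimes\Z_\ell$. The hypothesis of
Proposition \ref{translation} then says exactly that $\Gt\to\Gamma$ is not injective.

\section{The proof of Theorem \ref{main} at the residue characteristic}

We show that under hypothesis b) or c), a torsor of period $p^r$ has index dividing $p^{rg}$. Both
hypotheses are preserved by finite extensions. By Lemma \ref{prime} we may assume that $pV=0$.
We also assume that the action is pro-$p$.

\subsection{The tamely ramified case}
After a totally ramified extension of degree prime to $p$, we may assume that $A$ is semistable. If
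$a\geq1$, we apply Theorem \ref{semistable}. Let $a=0$. If $\Gt\to\Gamma$ is not injective, we apply
Proposition \ref{translation}. Otherwise $\Gt\cong\Gamma$ is cyclic, because $T$ is unramified. By
Lemma \ref{order} its order divides $\mu(g)$, which divides $p^g$. We conclude by (\ref{crude}).

\subsection{The potentially ordinary case}
Let $p$ be odd. A finite $p$-subgroup of $\GL_r(\Q_p)$ has rational traces, as $p$ is totally ramified
in $\Q(\mu_{p^\infty})$. By the bound of Minkowski and Schur [Serre, Theorem 2], its order is $p^e$ with
\begin{equation}\label{schur}
e\leq\sum_{j\geq0}\Bigl\lfloor\frac{r}{p^j(p-1)}\Bigr\rfloor\leq r-1\qquad(r\geq1).
\end{equation}

Let $k_1$ be the splitting field of $T$. If $t\geq1$, its degree divides $p^{t-1}$ by (\ref{schur}).
Let $B_0/\overline{\F}_p$ be the potential reduction of $B$. By [Serre-Tate, \S 2], the inertia group of
$k_1$ acts on $B_0$ through a finite group $\Phi$ of automorphisms, compatibly with reduction of
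points, and $B$ has good reduction over any extension whose inertia group maps trivially to
$\Phi$. Since $B_0$ is ordinary, its $p$-power torsion points are Zariski dense, and $\Phi$ acts
faithfully on them. They form a subquotient of $A[p^\infty]$, so $\Phi$ is a $p$-subgroup of
$\GL_a(\Z_p)$. The kernel of the map from inertia to $\Phi$, together with a lift of Frobenius, cuts
out a totally ramified extension $k_2/k_1$ of degree $\#\Phi$. If $a\geq1$, this degree divides $p^{a-1}$.
Over $k_2$ the torus $T$ is split and $B$ has good reduction.

Let $I$ be the inertia group of $k_2$. It acts trivially on $C^*$. It also acts trivially on $Q$.
Indeed, if $x\in G(\kbar)$ represents a point of $A[p^\infty]$ and $\gamma\in I$, then $\gamma x-x$
lies in $G[p^\infty]$ and its image in $B$ reduces to zero. If $I$ acts nontrivially on $W/C$,
then Proposition \ref{translation}, applied over $k$, finishes the proof.

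Suppose then that $I$ acts trivially on $W/C$. The group $\gal_{k_2}$ acts on $Z_\Lambda$ by
translations, through an unramified and hence cyclic quotient. So $V$ has a fiber $Y$ over an
extension $k_3/k_2$ of degree dividing $p$, and $k_3=k_2$ if $t=0$. If $a=0$, then $k_3$ splits $V$.

If $a\geq1$, let $k_4/k_3$ be any totally ramified extension of degree $p$. We claim that it splits
$Y_B$, and hence $V$. The torsor $Y_B$ is induced by a $B[p]$-torsor whose quotient by the kernel of
reduction is a subset of $W/C$. Over the maximal unramified extension $k_3^{\mathrm{ur}}$, it
therefore comes from a torsor under the connected part $\mu_p^a$ of the $p$-torsion of the abelian
scheme $\mathcal B$ extending $B$. This torsor is given by $a$ elements of
$(k_3^{\mathrm{ur}})^\times$. In $k_4^{\mathrm{ur}}$ each of them is a unit times a $p$th power. So over
this field $Y_B$ extends to a $\mathcal B$-torsor over the strictly henselian valuation ring, and is
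trivial. Finally $H^1(k_4^{\mathrm{ur}}/k_4,B)=0$ because $B$ has good reduction [Milne, I.3.8]. This
proves the claim.

The product $[k_1:k][k_3:k_2]$ divides $p^t$. The remaining steps are absent if $a=0$, and
otherwise $[k_2:k_1][k_4:k_3]$ divides $p^a$. Thus $i(V)\mid p^g$. \qed

\section{The proof of Theorem \ref{main} away from the residue characteristic}

Now let $\ell\neq p$. In Sections 6.1--6.4 all torsors are killed by $\ell$, and all actions are taken
to be pro-$\ell$. A pro-$\ell$ quotient of $\gal_k$ is topologically generated by a generator $\sigma$
of the image of inertia, which is a normal subgroup, and a lift $\varphi$ of Frobenius.

\subsection{Potentially good reduction}

\begin{lemma}\label{ramified}
Let $G$ be an extension of an abelian variety with potentially good reduction by a torus. Then
$\sigma$ has finite order on $T_\ell G$. If it has at most $m$ distinct eigenvalues, then a $G$-torsor $Y$
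is split by every extension whose ramification index is divisible by $\mu(m)$.
\end{lemma}

\begin{proof}
Over the integers of a finite extension, $G$ extends to an extension of an abelian scheme by a torus.
Hence $\sigma$ has finite order on $T_\ell G$, and by Weil's theorem no Frobenius element has a root
of unity as an eigenvalue. Let $L/k$ have ramification index divisible by $\mu(m)$. By
Lemma \ref{order} its inertia group acts trivially on $W(Y)$. So the action of $\gal_L$ is generated by
one affine transformation. Its linear part minus $1$ is surjective on $G[\ell^\infty]$, so it has a
fixed point.
\end{proof}

\begin{prop}\label{potgood}
Let $B$ have dimension $a$ and potentially good reduction, and let $Y$ be a $B$-torsor. Then
$i(Y)\mid\ell^a$. If $\ell=a=2$, then either $i(Y)\mid2$, or $\sigma$ has at most three distinct
eigenvalues on $T_2B$.
\end{prop}

\begin{proof}
If $\ell$ is odd or $a\geq3$, then $\ell^a>2a$ and Lemma \ref{ramified} applies. If $a=1$, we use
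Lichtenbaum's theorem. Let $\ell=a=2$. By Lemma \ref{ramified} it is enough to prove the last assertion.
If $\sigma$ has four distinct eigenvalues, its characteristic polynomial is $x^4-1$ or $x^4+1$. The
Weil pairing gives $\det\sigma=1$, which excludes the first. In the second case $\det(1-\sigma)=2$, so
$\sigma$ has exactly two fixed points in $W(Y)$. They form a Galois-stable set, and $i(Y)\mid2$.
\end{proof}

\subsection{Tori split by a quadratic extension}
The next result recovers a factor of $2$ which is lost in (\ref{crude}).

\begin{prop}\label{quadratic}
Let $\ell=2$. Let $G$ be an extension of an abelian variety $B$ of dimension $a\geq1$, with potentially
good reduction, by a torus $T$ which is split by a quadratic extension $k'/k$. Then every $G$-torsor
$Y$ killed by $2$ has index dividing $2^a$.
\end{prop}

\begin{proof}
A field which contains $k'$ and splits $Y_B$ also splits $Y$. By the classification of lattices with an
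involution, $T$ is the product of a quasi-split torus $T_0$ and a power of the norm one torus of
$k'/k$. By Hilbert 90, $Y$ and $Y/T_0$ have the same splitting fields. So we may assume that $T_0$ is
trivial. Then $\sigma$ acts on $T_2T$ by a scalar.

\medskip\noindent
Case $a\geq3$: On $T_2G$ the element $\sigma$ has at most $2a+1<2^a$ eigenvalues, and
Lemma \ref{ramified} applies.

\medskip\noindent
Case $a=2$: If $i(Y_B)\mid2$ we are done. By Proposition \ref{potgood} we may thus assume that $\sigma$
has at most three eigenvalues on $T_2B$. They are then fourth roots of unity. If $k'/k$ is ramified,
it lies in a totally ramified quartic extension, which splits $Y_B$ by Lemma \ref{ramified} and
hence splits $Y$.

Let $k'/k$ be unramified, so that $\sigma$ is trivial on $T_2T$. Lemma \ref{ramified} applies to $Y$
unless $\sigma$ has four distinct eigenvalues on $T_2G$. In that case $-1$ and $\pm\sqrt{-1}$ occur on
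$T_2B$. As $\det\sigma=1$, the characteristic polynomial on $T_2B$ is $(x^2+1)(x+1)^2$. Let
$N\subset B[2^\infty]$ be the maximal divisible subgroup on which $\sigma=-1$. It is Galois-stable of
corank two. On $W(Y_B)/N$ the element $\sigma$ has exactly two fixed points, so $\varphi^2$ fixes both.
The $\sigma$-fixed points of $W(Y_B)$ above one of them form a torsor under $N[2]\cong\F_2^2$.
Every element of $2$-power order in $\GL_2(\F_2)$ has square $1$. Hence $\varphi^2$ acts on this
torsor by a translation, and $\varphi^4$ acts trivially. So the unramified quartic extension splits
$Y_B$. It contains $k'$, and therefore splits $Y$.

\medskip\noindent
Case $a=1$: We may assume that $k'$ does not split the genus one curve $Y_B$. Let
$\chi:B(k)\to\Z/2\Z$ be the Tate pairing with $Y_B$. We use two results of [Lichtenbaum]: the curve
$Y_B$ has a rational divisor of degree two, and the classes of rational divisors of degree zero form
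the subgroup $\ker\chi$ of $B(k)$. Let $H$ be the image of the norm $B(k')\to B(k)$. As $k'$ does not
split $Y_B$, the character $\chi$ is nonzero on $H$. Thus $B(k)=H+\ker\chi$.

Take $z$ in the chosen coset $Z\subset Y(\kbar)$. To a rational divisor $y_1+y_2$ on $Y_B$ attach the point
$(y_1-z)+(y_2-z)\in B(k)$. By Riemann-Roch and the two results just quoted, the points so obtained
fill out a coset of $\ker\chi$. This coset meets $H$. Hence there are a quadratic extension $L/k$ and
a point $y\in Y_B(L)$ with $s(y)\in H$, in the notation of Lemma \ref{sum}. The coboundary
$\partial:B(k)\to H^1(k,T)$ kills $H$, since it commutes with corestriction and $H^1(k',T)=0$. So
$\Cor\tau(y)=0$. Since $L\neq k'$, Lemma \ref{torus} gives $\tau(y)=0$, and $L$ splits $Y$.
\end{proof}

\subsection{The group $\Gt$}
We return to a torsor $V$ under an arbitrary abelian variety $A$, with the notation of Section 2.3.

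\begin{lemma}\label{group}
If $\ell$ is odd, then $\#\Gt\leq\ell^t$. If $\ell=2$, then $\#\Gt\leq2^{t+1}$. If $\#\Gt=2^{t+1}$ and
$\Gt\to\Gamma$ is injective, then $t=2$ and $\Gamma$ is dihedral of order $8$.
\end{lemma}

\begin{proof}
We may assume $t\geq1$. The subgroup $\langle\sigma\rangle$ is normal in $\Gt$ with cyclic quotient.
By Lemma \ref{order} every element has order dividing $\mu(t)$, so $\#\Gt\leq\mu(t)^2$.

Let $\ell$ be odd. Then $\mu(t)^2\leq\ell^t$ unless $t=1$ or $\ell=t=3$. If $t=1$, then $\Gamma$ is
trivial and $\#\Gt\leq\ell$. If $\ell=t=3$, then $\#\Gamma\leq3$ by the first inequality in
(\ref{schur}). The translations form an elementary abelian subgroup of a metacyclic group, so there
are at most $9$ of them. Thus $\#\Gt\leq27$.

Let $\ell=2$. Then $\mu(t)^2\leq2^t$ for $t\geq6$, and $\mu(t)^2=2^{t+1}$ for $t=1,3,5$. For $t=2,4$ we
have $\mu(t)=2t$ and $\mu(t)^2=2^{t+2}$, and we must show that this order is not attained. If it
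were, then $\sigma$, $\varphi$ and $\sigma\varphi$ would all have order $2t$.

We claim that an element $h$ of order $2t$ acts on $\Lambda/2\Lambda$ as a single Jordan block. If its
linear part $h_0$ has order $2t$, then $\Lambda\otimes\Z_2$ is free of rank one over $\Z_2[\zeta_{2t}]$,
and the claim follows. Otherwise $h^t$ is a nonzero translation, and the proof of Lemma \ref{order} shows
that $(h_0-1)^{t-1}$ is nonzero modulo $2$. Now choose a basis of $\Lambda/2\Lambda$ in which $\Gamma$ is
upper triangular. A single Jordan block has all superdiagonal entries equal to $1$, and these entries
add under multiplication. So $\sigma$, $\varphi$ and $\sigma\varphi$ cannot all be single blocks.

Finally let $\Gt=\Gamma\subset\GL_t(\Z)$ have order $2^{t+1}$, so that $t\leq5$. Clearly $t\neq1$. A
subgroup of order $16$ in $\GL_3(\Z)$ is the product of a dihedral group of order $8$ and $\Z/2\Z$. It
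needs three generators, so $t\neq3$.

Let $t=4$ or $5$, and suppose that $\sigma$ has order $8$. The kernel $U$ of $\sigma^4+1$ on
$\Lambda\otimes\Q$ is a line over $\Q(\zeta_8)$, on which $\Gamma$ acts semilinearly. The elements which
act linearly do so by roots of unity, i.e., by powers of $\sigma$. Since $\Gamma/\langle\sigma\rangle$ is
cyclic and the Galois group of $\Q(\zeta_8)$ has exponent $2$, the image of $\Gamma$ in $\GL(U)$ has order
at most $16$. As $U$ has codimension $t-4\leq1$, we get $\#\Gamma\leq2^t$, a contradiction.

The only other possibility with $t\geq4$ is that $t=4$, that $\sigma$ has order $4$, and that $\varphi$
has order $8$ modulo $\langle\sigma\rangle$. Then $\varphi$ acts irreducibly on $\Lambda\otimes\Q$, so the
central involution $\sigma^2$ equals $-1=\varphi^4$. This is again a contradiction. Hence $t=2$, and
every subgroup of order $8$ in $\GL_2(\Z)$ is dihedral.
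\end{proof}

\subsection{Torsors of prime period}
We can now show that $i(V)\mid\ell^g$. If $\#\Gt\leq\ell^t$, this follows from (\ref{crude}) and
Proposition \ref{potgood}. By Lemma \ref{group} we may thus assume that $\ell=2$ and $\#\Gt=2^{t+1}$.

Suppose $a\geq1$. Since $\#Z_\Lambda=2^t$, some subgroup of order two in $\Gt$ fixes a point of
$Z_\Lambda$. Its fixed field $L$ has degree $2^t$. Over $L$ the torsor $V$ has a fiber $Y$, and $T$ is
split by a quadratic extension. By Proposition \ref{quadratic}, $i(Y)\mid2^a$. So $i(V)\mid2^g$.

Suppose $a=0$. By Proposition \ref{translation} we may assume that $\Gt\to\Gamma$ is injective. Then
$g=2$ and $\Gt$ is dihedral of order $8$. Let $\rho\in\Gt$ have order $4$, and let $L$ be the quadratic
extension fixed by it. As $\det(1-\rho)=2$, the element $\rho$ has a fixed point in $W_\Lambda$. Hence $V_L$
comes from a class $\tau\in H^1(L,T)$. This group is dual to $H^1(\langle\rho\rangle,X^*(T))$, which has
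order two. Only one of the three quadratic extensions of $L$ lies in the splitting field of $T$. Let
$L'$ be another. For $L'/L$ we have $\Cor\Res\tau=2\tau=0$, so $\Res\tau=0$ by Lemma \ref{torus}. Thus
$L'$ splits $V$, and $[L':k]=4$. \qed

\subsection{End of the proofs of Theorem \ref{main} and Corollary \ref{largep}}
Let $V$ have arbitrary period $n$. By Section 6.4 and Lemma \ref{prime}, for each $\ell\neq p$ the index
of the $\ell$-primary component of $V$ divides the $g$th power of its period. This proves a).
Together with Section 5 it proves b) and c).

In general, the elements of inertia which act unipotently on $T_\ell A$, for $\ell\neq p$, form an open
normal subgroup whose index has $p$-part $w$. Together with a lift of Frobenius, this subgroup cuts out
an extension of degree equal to that index, over which $A$ is semistable. Applying b) there to the
$p$-primary component of $V$ gives $i(V)\mid w\,n^g$.

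Elements of inertia have characteristic polynomials on $T_\ell A$ with integer coefficients
[SGA7, IX.4.3]. So $w>1$ forces $p-1\leq2g$, which gives the first part of Corollary \ref{largep}.
Suppose that $A$ is principally polarized and $p>g$. If $p=2$, then $g=1$ and Lichtenbaum's theorem
applies. If $p$ is odd, then Clark's theorem, quoted in the introduction, applies to the $p$-primary
component of $V$, and $g!$ is prime to $p$. The other components are covered by a). \qed

\section{Final remarks}

\noindent
I. We have not proved the conjecture in full. By Theorem \ref{main} and Lemma \ref{prime}, if it fails
in dimension $g$, then it fails for a torsor of period $p$ under a wildly ramified abelian variety,
with $p\leq2g+1$. Moreover either $p=2$, or the abelian variety is not potentially ordinary. We know
of no counterexample.

\medskip\noindent
II. Theorem \ref{mult} applies in these remaining cases, but two things separate it from the
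conjecture. The first is the need for a model on which the special fiber, divided by the index over
$k^{\mathrm{ur}}$, is a Cartier divisor. A regular model would do. The second is that multiplicities
measure only ramification, whereas the index over $k$ also involves residue degrees. The Euler
characteristic of $X$ cannot control these: for $g=1$ it is a Severi-Brauer variety, so
$\chi(X,\OO_X)=1$, but $X$ need not have a $k$-point. In the cases treated here this second difficulty
is overcome by Lang's theorem and local duality. For abelian surfaces it is the only one left.

\end{document}
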